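# Exact laws for extreme events in nonlinear elastic bending waves at equipartition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the statistics of the high waves recorded at one point of a vibrating plate. The model is the Föppl–von Kármán dynamics with a frequency cutoff $f_c$, in its Gibbs state. The nonlinearity is not assumed to be weak. For a large bandwidth $B$, we prove that the fraction of zero-crossing waves higher than $h$ is $\sqrt{\pi/2}\,v_{\rm rms}/(f_ch)$ over a wide range of heights, with no adjustable parameter. We also obtain the joint law of the height, period, steepness and kinetic energy of these waves. The oceanic rogue wave criterion selects a fraction $1/(3\ln B)$ of the waves, and the criterion recently proposed for plates selects a fraction of order $B^{-1/4}$. At fixed bandwidth, the very largest crests follow a Gaussian tail whose exponent we compute. They are cylindrical bends, and their period tends to that of the fundamental mode.

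## I. Introduction

A wave is called extreme by comparison with the other waves of the same record. The meaning of any threshold therefore depends on the whole distribution of wave heights. For a Gaussian signal with a narrow spectrum, this is the Rayleigh distribution [1], on which the usual definition of a rogue wave rests.

Bending waves on a thin plate, a standard system for wave turbulence [2], do not fit this picture. At frequencies below the forcing, their energy is shared equally between the modes [3]. In this regime, Muralidhar, Naert and Aumaître [4] measured a nearly Gaussian displacement but a height distribution with a fat tail. About 1% of their waves exceed twice the significant height $H_s$. They proposed instead the threshold $8\sigma_H$, where $\sigma_H$ is the standard deviation of the height. The events so selected last about one period of the fundamental mode, have a moderate steepness and carry the mean kinetic energy. These findings are empirical. They give neither the height distribution nor its dependence on bandwidth and nonlinearity.

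Theory has mostly been developed for the sea. For Gaussian signals, the shape of very high waves is known [5,6], and crossing intervals can be computed numerically [7]. The crossings of a smoothed Brownian signal are known to approximate its local time [8], and crossing intervals of $1/f^\alpha$ noise have been related to power laws [9]. For nonlinear waves, there are perturbative height distributions [10], a large deviation theory [11] and a recent model based on measured wave packets [12]. Rigorous tail estimates exist for small random solutions of the nonlinear Schrödinger, water wave and Korteweg–de Vries equations [13–15]. We know of no derivation of the zero-crossing height distribution of a nonlinear plate.

We give such a derivation here, for any fixed strength of the nonlinearity. We first define the model and the way waves are counted. We then obtain the height distribution and the fraction of events selected by each criterion. Next we determine how the height is correlated with period, steepness and energy. The last section compares these laws with the experiment and states their limits. The longer proofs are in the appendices.

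## II. Model and wave counting

The plate has size $2L\times L$, as in [4]. We take periodic boundary conditions and no mean in-plane stress. The linear dispersion relation is $\omega_k=cl|k|^2$, where $l$ is the thickness and $c$ is a velocity set by the material. We use units in which the area, the product $cl$ and the temperature (the energy per mode) equal one.

The wave vectors form the lattice $k_1\mathbb Z\times2k_1\mathbb Z$, with $k_1=\pi/L$. We keep the $N$ modes with $0<|k|\le K$, where $K\ge2k_1$. The real displacement $w=\sum_kw_ke^{ik\cdot x}$ has the energy

$$
\mathcal E=\tfrac12\int\big(\dot w^2+(\Delta w)^2\big)+V(w),\qquad V(w)=g\int\big(\Delta^{-1}[w,w]\big)^2, \tag{1}
$$

where $[u,w]=u_{11}w_{22}+u_{22}w_{11}-2u_{12}w_{12}$. The coupling $g\ge0$ is fixed and arbitrary. The truncated Föppl–von Kármán equations are

$$
\ddot w_k+\omega_k^2w_k=F_k,\qquad F_k=-\partial V/\partial w_{-k}. \tag{2}
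$$

Initial data are drawn from the Gibbs measure $\mathbb P\propto e^{-\mathcal E}$, which this flow preserves. The signal $\eta(t)=w(0,t)$ is thus stationary. Its velocity is Gaussian, independent of $\eta$ at the same instant, with $v_{\rm rms}^2=N$. The fundamental frequency is $\omega_1=k_1^2$, the cutoff is $2\pi f_c=K^2$, and the bandwidth is $B=K^2/k_1^2$.

The zeros of $\eta$ are almost surely simple. Following [4], a *wave* is the signal between two successive upward zero crossings. It has a period $T$, a crest $H_{\max}$, a trough $H_{\min}$ and a height $H=H_{\max}-H_{\min}$. Its kinetic energy is measured by $e=T^{-1}\int\dot\eta^2dt$. In physical units its steepness is $\epsilon=2H/\sqrt{2\pi clT}$.

Let $\nu(\mathcal A)$ be the expected number of waves per unit time with a property $\mathcal A$, and let $\rho$ be the probability density of $\eta$. The flux of the Gibbs measure through the hyperplane $\eta=0$ gives Rice's formula [16]:

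$$
\nu(\mathcal A)=\rho(0)\,\mathbb E\big[\dot\eta(0)_+\mathbf 1_{\mathcal A}\,\big|\,\eta(0)=0\big],\qquad \nu_0=\rho(0)\sqrt{N/2\pi}. \tag{3}
$$

Here $\nu_0$ is the rate of all waves. The fraction of waves with property $\mathcal A$ is $\Pr(\mathcal A)=\nu(\mathcal A)/\nu_0$, and $\langle\cdot\rangle$ is the corresponding average.

We also use a standard consequence of stationarity. For a stationary family of disjoint time intervals $I$ carrying weights $f_I\ge0$,

$$
\text{expected total weight per unit time}=\mathbb E\sum_I f_I\,\frac{\mathbf 1\{0\in I\}}{|I|}. \tag{4}
$$

The symbol $\sim$ means that a ratio tends to one, and $\asymp$ that it stays between two positive constants. Constants $C$ and $\kappa>0$ may depend on $g$ and on the order of a moment. Except in Appendix D, they do not depend on $K$.

## III. Results

### A. Statistics of the wave amplitudes

#### 1. The displacement

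Equipartition gives a displacement spectrum proportional to $f^{-2}$, like that of Brownian motion. The associated diffusion constant and length are

$$
D=\tfrac14,\qquad \delta=\frac{\sqrt{2\pi}\,D}{v_{\rm rms}}=\sqrt{\frac{\pi}{8N}}\asymp\frac1K. \tag{5}
$$

In physical units and for large $B$, these are $D\sim v_{\rm rms}^2/(2f_c)$ and $\delta\sim\sqrt{\pi/2}\,v_{\rm rms}/f_c$. The standard deviation $\sigma_\eta$ of $\eta$ is of order one (Lemma 2). We call *broadband limit* any limit

$$
K\to\infty,\qquad h\to0,\qquad h/\delta\to\infty,
$$

which is the range $\delta\ll h\ll\sigma_\eta$.

The nonlinear signal is Brownian near its zeros. To state this, set $\tau=h^2/D$ and

$$
Y(s)=\frac{\eta(\tau s)}h,\qquad Z(s)=\frac1{N\tau}\int_0^{\tau s}\dot\eta^2dt.
$$

Let $\mathbb Q$ be the measure $\mathbb P$ conditioned on $|\eta(0)|\le h/2$. Write $[Y]$ for the Hölder seminorm of exponent $1/5$ of $Y$ on $[-1,1]$.

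**Proposition 1.** *In the broadband limit, $(Y(s),Z(s))$ converges in law under $\mathbb Q$, locally uniformly in $s$, to $(y+W(s),s)$. Here $y$ is uniform on $[-\frac12,\frac12]$ and $W$ is an independent two-sided standard Brownian motion. Each moment of $[Y]$ under $\mathbb Q$ is bounded uniformly in $K$ and $h\le1$.*

The proof is in Appendix B. It uses the invariance of $\mathbb P$ to show that the nonlinear force displaces the plate by much less than $\sqrt t$ in a short time $t$.

#### 2. The wave height

**Theorem 1.** *For every $g\ge0$, in the broadband limit,*

$$
\Pr(H>h)\sim\frac{\delta}{h}. \tag{6}
$$

*Moreover, $\Pr(H>h)\le C\delta\min(h^{-1},h^{-3})$ for all $K$ and all $h>0$.*

Appendix C shows that the rate of these waves is asymptotic to $D\rho(0)/h$. The nonlinearity enters this rate only through $\rho(0)$, which cancels on dividing by $\nu_0$. The theorem includes $g=0$, so a fat height distribution is not in itself a sign of nonlinear interactions.

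We can now evaluate the three criteria discussed in [4]. Recall that $H_s$ is the mean height of the highest third of the waves.

**Corollary 1.** *As $B\to\infty$, one has $H_s\sim3\langle H\rangle\sim\frac32\delta\ln B$ and $\sigma_H\asymp\sqrt\delta$. Furthermore,*

$$
\Pr(H>2H_s)\sim\frac1{3\ln B},\qquad
\Pr(H>8\sigma_H)\sim\frac{\delta}{8\sigma_H}\asymp B^{-1/4},\qquad
\Pr(H>8\sigma_\eta)\le CB^{-1/2}. \tag{7}
$$

*Proof.* Equation (6) holds along every admissible sequence. Hence, for each $a>0$, there is an $M$ such that its relative error is below $a$ for $M\delta\le h\le1/M$ and all large $K$. We integrate (6) on this range and use the upper bound of Theorem 1 outside it. This gives

$$
\langle H\rangle=\int_0^\infty\Pr(H>h)\,dh\sim\delta\ln\frac1\delta\sim\frac\delta2\ln B,\qquad
\langle H^2\rangle=\int_0^\infty2h\Pr(H>h)\,dh\asymp\delta .
$$

The same upper bound shows that the lowest two thirds of the waves are below $3C\delta$. Thus $H_s=3\langle H\rangle+O(\delta)$. Both $2H_s$ and $8\sigma_H$ lie in the range of (6), which gives the first two estimates. The third follows from the upper bound and $\sigma_\eta\asymp1$. ∎

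### B. Correlations

#### 1. Period, steepness and kinetic energy

Let $\Theta$ be the positive random variable with Laplace transform

$$
\mathbb E\,e^{-\lambda\Theta}=\frac{2\lambda}{\sinh^2\sqrt{2\lambda}}. \tag{8}
$$

**Theorem 2.** *Let $g\ge0$.*

*(a) In the broadband limit, conditionally on $H>h$,*

$$
\Big(\frac hH,\ \frac{DT}{H^2},\ \frac e{v_{\rm rms}^2},\ \frac{\min(H_{\max},|H_{\min}|)}H\Big)\longrightarrow(\mathcal U,\Theta,1,0)
$$

*in law, where $\mathcal U$ is uniform on $(0,1)$ and independent of $\Theta$.*

*(b) For every $a>0$ and $p>0$, there are constants $M$ and $C$ such that, for all $K$,*

$$
\Pr\big(T\ge M/\nu_0,\ |e/v_{\rm rms}^2-1|>a\big)\le CB^{-p}.
$$

By (a), a high wave in this range is a single crest or a single trough, and its period grows as $H^2$. Its steepness is asymptotically independent of its height and is distributed as $\sqrt{2D/(\pi cl\,\Theta)}$. From (8),

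$$
\mathbb E\,\Theta^{-1/2}=\sqrt{\frac2\pi}\int_0^\infty\frac{u^2du}{\sinh^2u}=\sqrt{\frac2\pi}\,\frac{\pi^2}6,\qquad
\mathbb E\,\Theta^{-1}=\int_0^\infty\frac{u^3du}{\sinh^2u}=\frac32\zeta(3).
$$

The limiting law of the steepness therefore has

$$
\text{mean}=\frac\pi3\sqrt{\frac D{cl}},\qquad
\frac{\text{standard deviation}}{\text{mean}}=\sqrt{\frac{27\zeta(3)}{\pi^3}-1}\simeq0.216. \tag{9}
$$

Part (b) places no restriction on the height. Outside a set of waves rarer than any power of $B$, every wave that is long compared with $1/\nu_0$ carries nearly the mean kinetic energy.

#### 2. The largest events

We now fix $K$ and let $h\to\infty$. The stretching energy then dominates, except on the shapes where it vanishes. Put $T_1=2\pi/\omega_1$ and, with sums over $1\le n\le K/k_1$,

$$
\sigma_\parallel^2=\frac2{\omega_1^2}\sum_nn^{-4},\qquad
\psi(t)=\frac{\sum_nn^{-4}\cos(n^2\omega_1t)}{\sum_nn^{-4}}. \tag{10}
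$$

The number $\sigma_\parallel^2$ is the part of the linear displacement variance carried by the modes directed along the long side.

**Theorem 3.** *Fix $K\ge2k_1$ and $g>0$, and let $h\to\infty$.*

*(a) The crests satisfy $\ln\Pr(H_{\max}>h)\sim-h^2/(2\sigma_\parallel^2)$.*

*(b) Condition on $H_{\max}>h$, and let $t_*$ be the time of the crest. In probability, $\eta(t_*+t)/h\to\psi(t)$ in $C^1$ on bounded intervals. Consequently $T\to T_1$ and $H/H_{\max}\to1-\min\psi\in[\frac{15}8,2]$.*

*(c) The heights satisfy*

$$
\frac18-o(1)\le-\frac{\sigma_\parallel^2}{h^2}\ln\Pr(H>h)\le\frac{32}{225}+o(1).
$$

*Condition on $H>h$, and consider the instant of the wave at which $|\eta|$ is largest. With probability tending to one, the fundamental modes $\pm(k_1,0)$ then hold more than half of the energy of the whole plate.*

The exponent in (a) is the same for all $g>0$. It is strictly larger than the exponent of the linear plate, whose variance includes every mode. The nonlinearity thus makes the largest crests rarer. The proof is in Appendix D.

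## IV. Discussion & Conclusions

These results separate two kinds of high waves. In the range $\delta\ll H\ll\sigma_\eta$, they are excursions of a locally Brownian signal. They look exceptional because each passage near zero produces many tiny waves, which dominate the count. The very largest crests are instead bends of the whole plate along its long side. They cost no stretching at leading order, and they oscillate at the fundamental period. Developable shapes have also been reported at large scales in strongly forced plates [17].

This accounts qualitatively for the observations of [4]. Theorem 1 gives a fat height distribution without any anomaly in the displacement. Theorem 2 explains why high waves need not be steep and why long waves carry the mean kinetic energy. Theorem 3 derives the selection of the fundamental mode from the nonlinear equations. The three fractions in (7) are ordered as the measured ones are.

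The theory also shows where the observations cannot be extrapolated. First, the criterion $H>8\sigma_H$ does not define a fraction independent of the bandwidth. For large $B$, it selects waves with heights of order $B^{-1/4}\sigma_\eta$ and periods of order $B^{-1/2}T_1$, which are no longer tied to the fundamental mode. Second, at fixed bandwidth, the kinetic energy of the very largest crests grows as $h^2$, by Theorem 3(b). It cannot stay at its mean value for arbitrarily rare events.

The theorems are asymptotic statements about ensemble statistics of a periodic plate at equilibrium with a sharp cutoff. A driven plate has free edges and a cascade above the forcing frequency, and we claim no quantitative fit to it. For $B=200$, the leading term in (7) gives about 6% of the waves above $2H_s$, against a measured 1%. The events selected in [4] already last a fundamental period, so they lie beyond the range of (6). The crossover between the two regimes remains open, as does the exact exponent in Theorem 3(c), which we only bracket between $1/8$ and $1/7$.

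Equations (6) and (9) could be tested on single-point records. They require only the rms velocity and the level of the flat part of the velocity spectrum, which fixes $D$.

## Appendix A: The Gibbs measure

We adapt Nelson's argument [18]. We use Wick's theorem and Gaussian hypercontractivity [19]. The latter states that a polynomial $P$ of degree at most four in Gaussian variables satisfies $\|P\|_p\le(p-1)^2\|P\|_2$ for $p\ge2$. It follows that $|P|>\lambda\|P\|_2$ has probability at most $Ce^{-\kappa\sqrt\lambda}$.

Let $\mu$ be the Gibbs measure for $g=0$. Under $\mu$, the variables $\xi_k=\omega_kw_k$ and $\dot w_k$ are standard complex Gaussians, independent apart from the reality condition. We have

$$
V=g\sum_{q\ne0}|Q_q|^2,\qquad Q_q=\sum_{k+m=q}a_{km}\xi_k\xi_m,\qquad a_{km}=\frac{(k\times m)^2}{|k|^2|m|^2|q|^2},
$$

and we set $a_{k,-k}=0$. Since $k\times m=k\times q=q\times m$, we have $a_{km}\le\max(|k|,|m|,|q|)^{-2}$. Hence, for $J\ge0$,

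$$
\sum_{\substack{k+m=q\\ \max(|k|,|m|)>J}}a_{km}^2\le\frac C{\max(|q|,J)^2},\qquad b_k:=\sum_ma_{km}^2\le\frac C{|k|^2}. \tag{A1}
$$

Let $U_J$ be $V$ evaluated on the modes $|k|\le J$, minus its $\mu$-mean. Then $d\mathbb P\propto e^{-U_K}d\mu$. Also $U_2=0$, because $k_1>2$ in our units.

**Lemma 1.** *For $2\le J\le K$,*

$$
U_J\ge-C\ln J,\qquad\|U_K-U_J\|_{L^2(\mu)}\le CJ^{-1/2},\qquad\mu(|F_k|^2)\le C|k|.
$$

*Proof.* By (A1), the subtracted mean is at most $C\sum_{0<|q|\le2J}|q|^{-2}\le C\ln J$. Since $V\ge0$, the first bound follows.

By Wick's theorem, $U_K$ is the sum of a Wick-ordered quartic term and of $4g\sum_kb_k(|\xi_k|^2-1)$. The quartic part of $U_K-U_J$ involves at least one wave vector longer than $J$. By (A1), its variance is at most

$$
C\sum_{q\ne0}|q|^{-2}\max(|q|,J)^{-2}\le CJ^{-2}\ln J.
$$

The coefficients of the quadratic part of $U_K-U_J$ are at most $C\max(|k|,J)^{-2}$, so its variance is at most $CJ^{-2}$. This proves the second bound.

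Finally, $F_k=-4g|k|^2\sum_ma_{-k,m}\xi_mQ_{k-m}$. Its linear Wick part is $-8g|k|^2b_k\xi_k$, which has bounded variance. Its cubic part has variance at most

$$
C|k|^4\sum_{q\ne0}\max(|k|,|q|)^{-4}|q|^{-2}\le C\ln(2+|k|).\qquad∎
$$

Let $\mu^z$ and $\mathbb P^z$ denote the measures conditioned on $\eta(0)=z$.

**Lemma 2.** *Let $|z|\le1$ and $p<\infty$, and let $P$ be a polynomial of degree at most four in the initial data. Then*

$$
\|P\|_{L^p(\mathbb P)}+\|P\|_{L^p(\mathbb P^z)}\le C\|P\|_{L^2(\mu)}, \tag{A2}
$$

$$
\mu^z(e^{-U_K})\ge\kappa,\qquad\mu^z\big(|e^{-U_K}-e^{-U_J}|\big)\le CJ^{-1/2}, \tag{A3}
$$

$$
\kappa\le\rho(z)\le C,\qquad|\rho(z)-\rho(0)|\le C|z|. \tag{A4}
$$

*In particular, $\sigma_\eta\asymp1$.*

*Proof.* Under $\mu$, the variable $\eta(0)$ is Gaussian with variance $\sum_k|k|^{-4}\asymp1$. Decompose the data into $\eta(0)$ and an independent Gaussian vector $X$. Expand $P=\sum_{j\le4}P_j(X)\,\mathrm{He}_j$ in Hermite polynomials of the normalized variable $\eta(0)$. By orthogonality, $\|P_j\|_2\le\|P\|_{L^2(\mu)}$. Thus $z\mapsto P(X,z)$ is bounded and Lipschitz from $[-1,1]$ to $L^2$, with constants at most $C\|P\|_{L^2(\mu)}$. In particular, the second bound of Lemma 1 holds under $\mu^z$.

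For large $\lambda$, define $J$ by $C\ln J=\lambda-1$, with the constant of the first bound of Lemma 1. If $J\ge K$, the event $U_K<-\lambda$ is impossible. Otherwise,

$$
\mu^z(U_K<-\lambda)\le\mu^z(|U_K-U_J|>1)\le Ce^{-\kappa J^{1/4}}.
$$

This decays doubly exponentially in $\lambda$. Hence each moment of $e^{-U_K}$ is bounded uniformly, and the same holds for $e^{-U_J}$. Jensen's inequality gives $\mu^z(e^{-U_K})\ge\kappa$. The same statements hold under $\mu$.

Hölder's inequality and hypercontractivity now give (A2). The inequality $|e^{-u}-e^{-v}|\le|u-v|(e^{-u}+e^{-v})$ gives (A3). It also shows that $z\mapsto\mu^z(e^{-U_K})$ is uniformly Lipschitz. Since $\rho(z)$ is a Gaussian density multiplied by $\mu^z(e^{-U_K})/\mu(e^{-U_K})$, we obtain (A4). ∎

## Appendix B: Proof of Proposition 1

We use Kolmogorov's criterion in the following form [20]. If $\|X(s)-X(s')\|_p\le A|s-s'|^{1/4}$ on a bounded interval, with $p>20$, then the Hölder seminorm of exponent $1/5$ has $L^p$ norm at most $CA$. Constants below may depend on the bounded range of $s$. By (A4), for $h\le1$ and any variable $X$,

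$$
\|X\|_{L^p(\mathbb Q)}\le Ch^{-1/p}\|X\|_{L^p(\mathbb P)}. \tag{B1}
$$

Duhamel's formula gives $\eta=\eta^0+R$, where

$$
\eta^0(t)=\sum_k\frac{\xi_k\cos\omega_kt+\dot w_k\sin\omega_kt}{\omega_k},\qquad
R(t)=\int_0^t\sum_k\frac{\sin\omega_k(t-u)}{\omega_k}F_k(u)\,du.
$$

The coefficients of $\eta^0$ are the initial data.

**The nonlinear remainder.** The law of $(F_k(u))_k$ under $\mathbb P$ does not depend on $u$. This use of an invariant measure goes back to Bourgain [21]. Distinct $F_k$ are orthogonal in $L^2(\mu)$, by translation invariance. Lemmas 1 and 2 therefore give, for deterministic $\lambda_k$,

$$
\Big\|\sum_k\lambda_kF_k(u)\Big\|_{L^p(\mathbb P)}\le C\Big(\sum_k|k||\lambda_k|^2\Big)^{1/2}.
$$

We have $\sum_k|k|\min(t^2,\omega_k^{-2})\le C|t|^{1/2}$ and $\sum_k|k|\le CK^3$. Minkowski's inequality then yields, for $|t|,|t'|\le t_0$,

$$
\|R(t)-R(t')\|_{L^p(\mathbb P)}\le Ct_0|t-t'|^{1/4},\qquad\|\dot R(t)\|_{L^p(\mathbb P)}\le C|t|K^{3/2}. \tag{B2}
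$$

By (B1) and Kolmogorov's criterion, the Hölder norm of $R(\tau s)/h$ is $O(h^{3/2-1/p})$ in $L^p(\mathbb Q)$. It thus suffices to treat $Y^0(s)=\eta^0(\tau s)/h$ in place of $Y$.

**The linear signal.** Under $\mu$, the covariance of $\eta^0$ is $\Gamma(t)=\sum_k\omega_k^{-2}\cos\omega_kt$. Set $d(t)=2\Gamma(0)-2\Gamma(t)$. The number of nonzero lattice points with $|k|^2\le\omega$ is at most $C\omega$, and it equals $\omega/4\pi+O(1+\sqrt\omega)$. It follows that $d(t)\le C|t|$. It also follows that, as $t\to0$ with $K^2|t|\to\infty$,

$$
\frac{d(t)}{|t|}\to\frac1{4\pi}\int_0^\infty\frac{2(1-\cos u)}{u^2}\,du=D. \tag{B3}
$$

By (A2), the increments of $Y^0$ have $L^p$ norm at most $C|s-s'|^{1/2}$ under $\mathbb P^z$, and likewise under $\mu^z$. Since $\mathbb Q$ is a mixture of the $\mathbb P^z$, this gives tightness and the moment bound on $[Y]$.

Under $\mu^{hy}$, the process $Y^0$ is Gaussian with mean $y\,\Gamma(\tau s)/\Gamma(0)\to y$. Its covariance is

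$$
\frac{d(\tau s)+d(\tau s')-d(\tau(s-s'))}{2h^2}-\frac{d(\tau s)\,d(\tau s')}{4\Gamma(0)h^2}\longrightarrow\frac{|s|+|s'|-|s-s'|}2 .
$$

Its covariance with a fixed mode $\xi_k$ is

$$
\frac{\cos(\omega_k\tau s)-\Gamma(\tau s)/\Gamma(0)}{h\,\omega_k}=O(h).
$$

So $Y^0$ converges to $y+W$ and becomes independent of the modes $|k|\le J$, for each fixed $J$. Weighting by the bounded continuous function $e^{-U_J}$ and normalizing does not change this limit.

By (A3), replacing $U_J$ with $U_K$ changes the expectation of a bounded functional by $O(J^{-1/2})$. Letting $J\to\infty$ proves convergence under $\mathbb P^{hy}$. We then integrate over $y$, using (A4).

**The kinetic energy.** Let $X(t)=(Nt)^{-1}\int_0^t\dot\eta^2du-1$, and define $X^0$ in the same way from $\eta^0$. Suppose first that $0<t\le1/K$. By the lattice count, any frequency interval of length $1/t$ contains at most $C/t$ modes. Wick's theorem gives

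$$
\mu\big(X^0(t)^2\big)=\frac2{(Nt)^2}\iint_{[0,t]^2}\Big(\sum_k\cos\omega_k(u-u')\Big)^2
\le\frac C{(Nt)^2}\sum_{k,m}\min\big(t^2,|\omega_k-\omega_m|^{-2}\big)\le\frac C{Nt}.
$$

The triangle inequality and (B2) give

$$
\big|\sqrt{1+X}-\sqrt{1+X^0}\big|\le r:=\Big(\frac1{Nt}\int_0^t\dot R^2du\Big)^{1/2},\qquad\|r\|_{L^p(\mathbb P)}\le CK^{-1/2}.
$$

Together with (A2), these bounds prove

$$
\|X(t)\|_{L^p(\mathbb P)}\le CK^{-1/2} \tag{B4}
$$

for $1/(2K)\le t\le1/K$. Any longer interval splits into pieces of such lengths. By stationarity, (B4) holds for all $t\ge1/(2K)$.

Now take $t=\tau s$ with $s>0$ fixed, and note that $h^{-1}\le K$ in the broadband limit. If $t\ge1/K$, then (B4) and (B1) with $p=4$ show that $X(t)\to0$ under $\mathbb Q$. If $t<1/K$, then $r\to0$ in the same way, and $X^0(t)\to0$ by (A2), since $N\tau\to\infty$. Negative $s$ is identical. Thus $Z(s)\to s$ in probability, and the convergence is locally uniform because $Z$ is increasing. ∎

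## Appendix C: Proof of Theorems 1 and 2

We need two classical facts [20, Chap. XII, §4]. Let $\mathbf n$ be Itô's measure of Brownian excursions $\gamma$ of both signs, with duration $\ell(\gamma)$. It is normalized by $\mathbf n(\max|\gamma|>m)=1/m$.

* **Bismut's theorem.** Give $y$ the Lebesgue measure on $\mathbb R$. The excursion of $y+W$ that straddles time zero, together with its age $t$ at that time, has the measure $\mathbf n(d\gamma)\,\mathbf 1\{0<t<\ell(\gamma)\}\,dt$.
* **Williams' theorem.** Under $\mathbf n$, given $\max|\gamma|=m$, the duration is distributed as $m^2\Theta$, with $\Theta$ as in (8).

**Reduction to one instant.** We work in the variables $(s,Y)$. A half-wave is the signal between two successive zeros. If $|Y|$ exceeds $1/2$ on a half-wave, its *rise* $I$ is the interval from its start to the first time at which $|Y|=1/2$. A wave with $H>h$ contains $j=1$ or $j=2$ rises.

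Let $f\ge0$ be a bounded continuous function of the four variables of Theorem 2(a). Define $G=f/(j|I|)$ if time zero belongs to a rise $I$ of a wave with $H>h$, and $G=0$ otherwise. On a rise, $|Y|\le1/2$. Hence (4) gives

$$
\nu(f;H>h)=\tau^{-1}\,\mathbb P\big(|\eta(0)|\le h/2\big)\,\mathbb E_{\mathbb Q}G. \tag{C1}
$$

If $0\in I$ and $|I|\le1$, then $\frac12\le[Y]\,|I|^{1/5}$. Therefore

$$
G\le\|f\|_\infty\big(1+(2[Y])^5\big). \tag{C2}
$$

By Proposition 1, $G$ is uniformly integrable.

**Passage to the limit.** By Skorokhod's representation, we may assume that the convergence in Proposition 1 is almost sure. Let $(s_-,s_+)$ be the excursion interval of $y+W$ that contains zero. The following properties hold almost surely.

1. The path takes both signs arbitrarily close to $s_-$ on the left, and arbitrarily close to $s_+$ on the right.
2. The maxima of $|y+W|$ on $[s_-,0]$ and on $[s_-,s_+]$ differ from $1/2$ and from $1$.
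3. After its first positive hitting time of $1/2$, the path $|y+W|$ immediately exceeds $1/2$.

By property 1, the half-wave of $Y$ containing zero converges to this excursion. The other half of the same wave shrinks to a point. Indeed, after a crest, $Y$ is positive again within a time tending to zero. Before a trough, it was negative within such a time. The height of that other half tends to zero as well, so eventually $j\le1$.

It follows that $H/h\to\max|\gamma|$ and $T/\tau\to\ell(\gamma)$, where $\gamma$ is the excursion. Since $Z(s)\to s$, we also have $e/N\to1$. Properties 2 and 3 give the convergence of the indicators in $G$ and of the length $|I|$.

We now apply Bismut's theorem. Integration over the age cancels the factor $\mathbf 1\{0\in I\}/|I|$, and we obtain

$$
\mathbb E_{\mathbb Q}G\to\int_{\max|\gamma|>1}f\Big(\frac1{\max|\gamma|},\frac{\ell(\gamma)}{\max|\gamma|^2},1,0\Big)\,\mathbf n(d\gamma)=\mathbb E f(\mathcal U,\Theta,1,0).
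$$

The last equality is Williams' theorem. By (A4), the prefactor in (C1) is asymptotic to $h\rho(0)/\tau=D\rho(0)/h$. Dividing by $\nu_0$ proves (6) and Theorem 2(a).

**The uniform bound.** For $h\le1$, equations (C1), (C2) and (A4) give $\nu(H>h)\le C/h$.

For $h\ge1$, we count the rises that end in the time interval $[0,1]$, in the original variables. All but one of them lie inside this interval, so their number is at most

$$
\mathbf 1\Big\{\max_{[0,1]}|\eta|\ge h/2\Big\}\big(1+(2[\eta])^5\big).
$$

The variables $\eta(0)$ and $[\eta]$ have uniformly bounded moments, by (A2), (B2) and $d(t)\le C|t|$. The Cauchy–Schwarz and Markov inequalities give $\nu(H>h)\le Ch^{-3}$. Since $\nu_0\asymp1/\delta$, Theorem 1 follows.

**Proof of Theorem 2(b).** Cut time into blocks $[i/K,(i+1)/K]$, and let $1+X_i$ be the average of $\dot\eta^2/N$ on block $i$. Let $X^*$ be the supremum of the averages of $|X_i|$ over all finite intervals of indices containing $0$. The dominated ergodic theorem [22] states that $\|X^*\|_p\le C\|X_0\|_p$ for a stationary sequence and $p>1$. By (B4), $\|X^*\|_p\le CK^{-1/2}$.

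Suppose the wave containing time zero has $T\ge M'/K$, with $M'=\max(2,4/a)$. It lies between two unions of blocks whose lengths differ from $T$ by at most $2/K$. Since $\dot\eta^2\ge0$,

$$
|e/N-1|\le\frac2{M'}+\Big(1+\frac2{M'}\Big)X^*\le\frac a2+2X^*.
$$

Apply (4) with the waves themselves as intervals. The rate of waves with $T\ge M'/K$ and $|e/N-1|>a$ is at most $K\,\mathbb P(X^*>a/4)\le CK^{1-p/2}$. Since $\nu_0\asymp K$ and $p$ is arbitrary, the claim follows. ∎

## Appendix D: Proof of Theorem 3

Constants may now depend on $K$. Let $\mathcal S$ be the space of retained displacements that depend on $x_1$ only. Put

$$
E_*=\frac1{2\sigma_\parallel^2},\qquad a_*=\sigma_\parallel^{-2}\sum_{k\parallel x_1}|k|^{-4}e^{ik\cdot x}.
$$

Write $E_0$ for the quadratic part of the energy. The scaled field $u=w/h$ has energy $\mathcal E/h^2=E_0(u,\dot u)+h^2V(u)$.

**Step 1: if $V(u)=0$, the wave vectors of $u$ are collinear.** Suppose they are not. Their convex hull is then a polygon with the origin in its interior. Take an edge, an endpoint $k$ of this edge, and the nearest other wave vector $m$ of $u$ on it.

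Two wave vectors of $u$ with sum $k+m$ must both lie on this edge, so they are $k$ and $m$. The coefficient of $[u,u]$ at $k+m$ is therefore $2(k\times m)^2u_ku_m$. It is nonzero, because the line of the edge misses the origin. This contradicts $V(u)=0$.

**Step 2: the cheapest crest.** Consider states with $h\to\infty$, $u|_{x=0}\ge1$ and $\limsup\mathcal E/h^2\le E_*$. We claim that $(u,\dot u)\to(a_*,0)$ and $h^2V(u)\to0$.

The states are bounded, and every limit point has $V(u)=0$. Its wave vectors thus lie on one line. By the Cauchy–Schwarz inequality,

$$
1\le u|_{x=0}\le\|\Delta u\|_2\Big(\sum_{k\in\text{line}}|k|^{-4}\Big)^{1/2}.
$$

The sum equals $\sigma_\parallel^2$ for the $x_1$ axis. It is at most $\sigma_\parallel^2/16$ for any other line, whose shortest lattice vector has length at least $2k_1$. Since $\|\Delta u\|_2^2\le2E_*$, equality must hold and $u=a_*$. The bending energy then uses up all of $E_*$, which proves the claim.

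In particular, a wave with $\max|\eta|>h$ has $\mathcal E\ge(E_*-o(1))h^2$.

**Step 3: evolution of the cheapest crest.** Suppose that initially $(u,\dot u)\to(a_*,0)$ and $h^2V(u)\to0$. We show that $\eta/h\to\psi$ in $C^1$ on bounded intervals. The argument follows the treatment of strong constraining forces by Rubin and Ungar [23].

Write $u=a+b$, with $a\in\mathcal S$ and $b\perp\mathcal S$. Then $[u,u]=2a_{11}b_{22}+[b,b]$. For $a\ne0$, the map $b\mapsto a_{11}b_{22}$ is injective on $\mathcal S^\perp$, because a product of nonzero trigonometric polynomials is nonzero. Hence

$$
\sqrt{V(u)}\ge\kappa\|b\|_2
$$

when $a$ lies in a compact subset of $\mathcal S\setminus\{0\}$ and $b$ is small. For $\phi\in\mathcal S$ we have $[u,\phi]=[b,\phi]$. The derivative of $V$ in the direction $\phi$ is therefore bounded by

$$
C\sqrt{V(u)}\,\|b\|_2\|\phi\|_2\le CV(u)\|\phi\|_2 .
$$

Set $E_\perp=E_0(b,\dot b)+h^2V(u)$. The equation of motion and conservation of energy give

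$$
\|\ddot a+\Delta^2a\|_2\le CE_\perp,\qquad|\dot E_\perp|=\Big|\int\dot a\,(\ddot a+\Delta^2a)\Big|\le CE_\perp. \tag{D1}
$$

The linear solution starting from $(a_*,0)$ is proportional to $\sum_nn^{-4}\cos(nk_1x_1)\cos(n^2\omega_1t)$. It is never the zero function, since $\cos\omega_1t$ and $\cos4\omega_1t$ have no common zero. Thus (D1) holds as long as $u$ stays near this solution. Initially $E_\perp\to0$. Gronwall's inequality and continuation show that $E_\perp\to0$, and that $(u,\dot u)$ converges to the linear solution, on every bounded interval. At $x=0$ this solution equals $\psi$.

**Step 4: the profile.** Put $\theta=\omega_1t$. At a zero of $\psi$, we have $|\cos\theta|\le\zeta(4)-1<0.09$, and so $|\sin\theta|>0.99$. The harmonics $n\ge2$ contribute at most $\zeta(2)-1<0.65$ to the $\theta$-derivative of the numerator in (10). Hence $\psi$ has exactly two zeros per period $T_1$, both simple.

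The even terms make up at most $1/16$ of $\sum_nn^{-4}$, so $-1\le\min\psi\le\psi(T_1/2)\le-7/8$. In the situation of Step 3, the wave containing time zero therefore has $T\to T_1$ and $H/H_{\max}\to1-\min\psi$.

**Step 5: probabilities.** For each $\alpha\in(0,1)$, formula (3) gives

$$
\nu(\mathcal E>E)\le C_\alpha e^{-(1-\alpha)E}, \tag{D2}
$$

because $\dot\eta_+e^{-\alpha\mathcal E}$ is integrable on the hyperplane $\eta=0$. With Step 2, this yields the upper bound on the probability in (a). It also yields the constant $1/8$ in (c), since $H>h$ implies $\max|\eta|>h/2$.

For the lower bound, take the ball of radius $1/h$ around $(w,\dot w)=((h+1)a_*,0)$ in phase space. For large $h$, on this ball,

$$
\eta(0)>h,\qquad V(w)=O(1),\qquad\mathcal E=E_*h^2+O(h).
$$

The ball thus has probability $e^{-E_*h^2+O(h)}$. By Steps 3 and 4, the wave containing time zero then has $T\le2T_1$. Equation (4) gives $\nu(H_{\max}>h)\ge\mathbb P(\text{ball})/(2T_1)$, which completes (a).

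Comparing this with (D2), we find that $\mathcal E/h^2\to E_*$ in probability, given $H_{\max}>h$. Steps 2 to 4, applied at the time of the crest, prove (b). Parts (a) and (b) give

$$
\ln\Pr(H>h)\ge-(1+o(1))E_*(8h/15)^2,
$$

which is the constant $32/225$ in (c).

**Step 6: the energy of the fundamental mode.** Given $H>h$, the last bound and (D2) imply $\mathcal E\le(E_*+o(1))(8h/15)^2$ with probability tending to one. At the instant of largest $|\eta|$, set $u=\pm2w/h$, with the sign chosen so that $u|_{x=0}\ge1$. The scaled energy $4\mathcal E/h^2$ is at most $A^2/2+o(1)$, where $A=16/(15\sigma_\parallel)$.

As in Step 2, every limit point has collinear wave vectors and $\|\Delta u\|_2\le A$. It belongs to $\mathcal S$, because any other line would give $u|_{x=0}\le A\sigma_\parallel/4<1$.

Let $A_1$ be the norm of the fundamental component of $\Delta u$. Put $\beta^2=1-1/\sum_nn^{-4}$, so that $\beta<0.28$. The Cauchy–Schwarz inequality gives

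$$
\frac{15}{16}A=\frac1{\sigma_\parallel}\le\sqrt{1-\beta^2}\,A_1+\beta\sqrt{A^2-A_1^2}.
$$

The right side increases with $A_1$ on $[0,A/\sqrt2]$. On this interval it is at most $1.28A/\sqrt2<15A/16$. Hence $A_1^2/2>A^2/4$, which is more than half of the total scaled energy. ∎

## References

[1] M. S. Longuet-Higgins, J. Mar. Res. **11**, 245 (1952).

[2] G. Düring, C. Josserand and S. Rica, Phys. Rev. Lett. **97**, 025503 (2006).

[3] B. Miquel, A. Naert and S. Aumaître, Phys. Rev. E **103**, L061001 (2021).

[4] M. Muralidhar, A. Naert and S. Aumaître, *Extreme events in a random set of nonlinear elastic bending waves*, arXiv:2412.15786.

[5] G. Lindgren, Ann. Math. Statist. **41**, 1870 (1970).

[6] P. Boccotti, *Wave Mechanics for Ocean Engineering* (Elsevier, 2000).

[7] G. Lindgren, K. Podgórski and I. Rychlik, *Effective computations of joint excursion times for stationary Gaussian processes*, arXiv:2007.14220.

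[8] G. Perera and M. Wschebor, Ann. Probab. **26**, 253 (1998).

[9] N. Fuchikami and S. Ishioka, *Statistics of level crossing intervals*, Proc. SPIE **5471** (2004).

[10] M. A. Tayfun and F. Fedele, Ocean Eng. **34**, 1631 (2007).

[11] G. Dematteis, T. Grafke and E. Vanden-Eijnden, Proc. Natl. Acad. Sci. USA **115**, 855 (2018).

[12] Y. He, A. Chabchoub and Z. Wang, *Rogue wave statistics from a sparse coherent structure decomposition*, arXiv:2608.09584.

[13] M. A. Garrido, R. Grande, K. M. Kurianski and G. Staffilani, *Large deviations principle for the cubic NLS equation*, arXiv:2110.15748.

[14] M. Berti, R. Grande, A. Maspero and G. Staffilani, *Rogue waves and large deviations for 2D pure gravity deep water waves*, arXiv:2510.15159.

[15] R. Berforini D'Aquino and R. Grande, *Almost global large deviations principle for the KdV equation*, arXiv:2605.00484.

[16] S. O. Rice, Bell Syst. Tech. J. **24**, 46 (1945).

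[17] B. Miquel, A. Alexakis, C. Josserand and N. Mordant, Phys. Rev. Lett. **111**, 054302 (2013).

[18] E. Nelson, *A quartic interaction in two dimensions*, in *Mathematical Theory of Elementary Particles* (MIT Press, 1966).

[19] S. Janson, *Gaussian Hilbert Spaces* (Cambridge University Press, 1997).

[20] D. Revuz and M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed. (Springer, 1999).

[21] J. Bourgain, Commun. Math. Phys. **166**, 1 (1994).

[22] U. Krengel, *Ergodic Theorems* (de Gruyter, 1985).

[23] H. Rubin and P. Ungar, Commun. Pure Appl. Math. **10**, 65 (1957).
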